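\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\bm}{\mathbf m}
\newcommand{\bA}{\mathbf A}
\newcommand{\tW}{\widetilde W}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\dist}{dist}
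\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral formulas: the exact classes of domains and operators]{Integral formulas for underdetermined differential operators: the exact classes of domains and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isett, Mao, Oh and Tao constructed Bogovskii-type solution operators on star-shaped domains for differential operators whose principal symbol has full rank at all nonzero complex covectors, a condition they call (FC). They asked what happens on domains rougher than Lipschitz. For every operator with smooth coefficients satisfying (FC), we determine the bounded domains that carry a solution operator with the optimal gain of regularity and of decay at the boundary. For data in $L^p$, $1<p<\infty$, they are the John domains. For data in $W^{s,p}$ with all $s\le0$, they are the uniform domains. For all $s\in\R$, they are the nontangentially accessible domains. In each case the integral kernel can be supported in a nontangential region.

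We also prove that (FC) is equivalent to the quantitative recovery on curves condition for variable coefficients, and that recovery with a loss of less than one derivative already forces (FC).
\end{abstract}

\maketitle

\section{Introduction}
Many constraints in physics and geometry linearize to an underdetermined system $\cP u=f$. Incompressibility, prescribed scalar curvature and the Einstein constraint equations are examples. To localize or glue solutions, one must solve such a system inside a given region $U$ with a solution that vanishes outside $U$. The dual problem is to prove Poincar\'e- or Korn-type inequalities on $U$ for the overdetermined operator $\cP^*$.

Let $\cP$ be an $r_0\times s_0$ matrix of differential operators with smooth coefficients in dimension $d\ge2$. Let $m_K$ be the order of $\varphi\mapsto(\cP^*\varphi)_K$; we always assume $m_K\ge1$. The principal symbol $p^*(x,\xi)$ retains the terms of order $m_K$ in the $K$-th row. Isett, Mao, Oh and Tao \cite{IMOT} based a general theory on the \emph{finite-dimensional cokernel condition}
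\begin{itemize}
\item[(FC)] $p^*(x,\xi)$ is injective for all $x$ and all $\xi\in\C^d\setminus\{0\}$.
\end{itemize}
They showed that (FC) implies a \emph{recovery on curves condition} (RC), with a converse when $p^*$ is independent of $x$ \cite[Theorem 1.11]{IMOT}. From (RC) they obtained one solution operator of optimal order on all the spaces $W^{s,p}$, provided $U$ is star-shaped with respect to a smooth family of curves \cite[Theorem 1.2]{IMOT}. They raised the problem of treating boundaries rougher than Lipschitz \cite[Remark 1.18]{IMOT}.

In this paper we replace the hypothesis on the domain by a necessary and sufficient one. We also prove that the quantitative form of (RC) implies (FC) for variable coefficients.

\subsection{Summary of the main results}
\subsubsection{Solution operators and classes of domains}
A \emph{domain} is a bounded connected open set $U\subseteq\R^d$, and $\rho(x)=\dist(x,\R^d\setminus U)$. For $s\in\R$ and $1<p<\infty$, let $W^{s,p}$ be the Bessel potential space on $\R^d$, and let $\tW^{s,p}(U)$ be the closure of $C_c^\infty(U)$ in it. The dual of $\tW^{s,p}(U)$ is the space $W^{-s,p'}(U)$ of restrictions to $U$. Our pairings are bilinear, so $\cP^*$ is the formal transpose; this convention does not affect (FC).

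Suppose that $\cP$ is defined near $\overline U$ and satisfies (FC) on $\overline U$. Then $\ker\cP^*=\{Z\in\mathcal D'(U):\cP^*Z=0\}$ is a finite-dimensional space of smooth functions (Section \ref{ss:aug}). Fix a basis $Z^{\bA}$ and a dual family $w_{\bA}\in C_c^\infty(U;\C^{r_0})$, which may be supported in any given nonempty open subset of $U$. A \emph{Bogovskii-type operator} is a linear map $\cS:C_c^\infty(U;\C^{r_0})\to\mathcal D'(\R^d;\C^{s_0})$ such that
\[
\cP\cS f=f-\Pi f\quad\text{in }U,\qquad\text{where }\Pi f=\sum_{\bA}w_{\bA}\langle Z^{\bA},f\rangle.
\]
We consider two properties of $\cS$.
\begin{itemize}
\item[$(\mathrm R_{s,p})$] {\bf Optimal regularization.} $(\cS f)^K\in\tW^{s+m_K,p}(U)$ and $\|(\cS f)^K\|_{W^{s+m_K,p}}\lesssim\|f\|_{W^{s,p}}$ for every $K$.
\item[$(\mathrm V_{s,p})$] {\bf Optimal vanishing at $\rd U$.} $\|\rho^{-s-m_K}(\cS f)^K\|_{L^p(U)}\lesssim\|f\|_{W^{s,p}}$ for every $K$ with $s+m_K>0$.
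\end{itemize}
The first is the mapping property in \cite[Theorem 1.2]{IMOT}. On Lipschitz domains it implies the second, by Hardy's inequality.

\begin{definition}
Curves $\gamma:[0,L]\to U$ below are parametrized by arclength, and $A\ge1$ is a constant.
\begin{enumerate}
\item $U$ is a \emph{John domain} if every point is joined to a fixed $x_0\in U$ by a curve with $t\le A\rho(\gamma(t))$.
\item $U$ is \emph{uniform} if any $x,y\in U$ are joined by a curve with $L\le A|x-y|$ and $\min\{t,L-t\}\le A\rho(\gamma(t))$.
\item $U$ has \emph{exterior corkscrews} if $B(z,r)\setminus U$ contains a ball of radius $r/A$ whenever $z\in\rd U$ and $0<r\le\diam U$.
\item $U$ is \emph{nontangentially accessible} (NTA) if it is uniform and has exterior corkscrews.
\end{enumerate}
\end{definition}
Recall that Lipschitz $\Rightarrow$ NTA $\Rightarrow$ uniform $\Rightarrow$ John. The von Koch snowflake, the punctured ball and the slit disk show that no implication can be reversed.

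\subsubsection{The exact class of domains}
\begin{theorem}[Bogovskii-type operators on arbitrary domains]\label{thm:dom}
Let $U$ be a domain and let $\cP$ satisfy {\rm(FC)} on $\overline U$. Let $\mathcal I\subseteq\R$ be an interval containing $0$, possibly $\{0\}$ or $\R$.
\begin{enumerate}
\item {\bf Characterization.} There is a Bogovskii-type operator satisfying $(\mathrm R_{s,p})$ and $(\mathrm V_{s,p})$ for all $s\in\mathcal I$ and $1<p<\infty$ if and only if
\begin{enumerate}
\item $U$ is a John domain;
\item $U$ is uniform, in case $\mathcal I$ contains a negative number; and
\item $U$ has exterior corkscrews, in case $\mathcal I$ contains a positive number.
\end{enumerate}
In particular, for $\mathcal I=\R$ such an operator exists exactly when $U$ is NTA. Conditions {\rm(a)} and {\rm(b)} follow from $(\mathrm R_{s,p})$ alone.
\item {\bf Integral solution formula.} Under {\rm(a)--(c)}, the operator can be chosen to map $C_c^\infty(U)$ into itself and to have a locally integrable kernel $K(x,y)$ on $U\times U$ with
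\begin{equation}\label{eq:supp}
K(x,y)=0\quad\text{unless}\quad|x-y|\le C\rho(x).
\end{equation}
\item {\bf Poincar\'e-type inequality.} Under {\rm(a)--(c)}, for $s\in\mathcal I$ and $1<p<\infty$ we have $\ker\cP^*\subseteq W^{-s,p'}(U)$, and every $\varphi\in\mathcal D'(U;\C^{r_0})$ satisfies
\[
\Big\|\varphi-\sum_{\bA}Z^{\bA}\langle\varphi,w_{\bA}\rangle\Big\|_{W^{-s,p'}(U)}\lesssim\sum_K\|(\cP^*\varphi)_K\|_{W^{-s-m_K,p'}(U)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The role of $(\mathrm V_{s,p})$]\label{rem:V}
Property $(\mathrm V_{s,p})$ may be omitted from (1) if $\mathcal I\subseteq(-\infty,0]$, or if $U$ is known to have exterior corkscrews. Without exterior corkscrews, our operators still satisfy both estimates for $s>0$ after $\|\rho^{-s}f\|_{L^p}$ is added to the right-hand sides (Propositions \ref{prop:john} and \ref{prop:unif}).

We do not obtain a geometric description of the domains with thin complement on which $(\mathrm R_{s,p})$ alone holds for all $s$ and $p$. Uniformity is necessary for this. Appendix \ref{app} shows that it is not sufficient, and that the answer does not depend on $\cP$.
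\end{remark}

\begin{remark}[On the support]
The region \eqref{eq:supp} takes the place of the cones in \cite{IMOT}. It contains a fixed compact part of $U$ that depends on $\cP$, and this cannot be avoided. Indeed, let $\cP u=\dv u+b\cdot u$, where the $1$-form $b$ is not closed. Then $\ker\cP^*=0$, and if $\int f\ne0$, the support of any compactly supported solution meets $\supp b$. The same proviso is needed in the support statement of \cite[Theorem 1.2(2)]{IMOT}.
\end{remark}

\subsubsection{The exact class of operators}
Let $\bx:[0,1]\to\R^d$ be an injective $C^1$ curve. We say that \emph{recovery with loss $\delta\ge0$} holds on $\bx$ if, for some $C$ and $M$,
\begin{equation}\label{eq:loss}
|\varphi(\bx(0))|\le C\sum_K\sum_{|\alpha|\le M}\int_0^1t^{m_K+|\alpha|-1-\delta}\,|\rd^\alpha(\cP^*\varphi)_K(\bx(t))|\,dt
\end{equation}
for all test functions $\varphi$ vanishing near $\bx(1)$. The form of (RC) used in the theorems of \cite{IMOT} is the condition (RC-q) of \cite[Section 5.2]{IMOT}. For such $\varphi$, it expresses $\varphi(\bx(0))$ as an integral along $\bx$ of the functions $\rd^\alpha(\cP^*\varphi)_K$. The weights are $O(t^{m_K+|\alpha|-1})$, together with their derivatives in the endpoints. In particular, (RC-q) implies \eqref{eq:loss} with $\delta=0$.

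\begin{theorem}[Equivalence of (RC) and (FC) for variable coefficients]\label{thm:op}
For $\cP$ with smooth coefficients on an open set $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\cP$ satisfies {\rm(FC)} on $\Omega$.
\item On every ball $B\Subset\Omega$, $\cP$ satisfies {\rm(RC-q)} for line segments.
\item For every $y\in\Omega$, recovery with some loss $\delta<1$ holds on $d$ curves that start at $y$ with linearly independent velocities.
\item For every open cube $U\Subset\Omega$, of any orientation, there are $s\in\R$ and $1<p<\infty$ such that the range of $\cP:\prod_K\tW^{s+m_K,p}(U)\to\tW^{s,p}(U;\C^{r_0})$ has finite codimension.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
On $\R^3$ let $\cP^*\varphi=(X_1\varphi,X_2\varphi)$, where $X_1=\rd_1$ and $X_2=\rd_2+x^1\rd_3$. Since $\rd_3=[X_1,X_2]$, the gradient of $\varphi$ is a first-order operator applied to $\cP^*\varphi$. So recovery with loss $1$ holds on every curve, and $\ker\cP^*$ consists of the constants. Yet $\cP^*$ is not even elliptic. Thus the range $\delta<1$ is optimal, and neither qualitative recovery nor $\dim\ker\cP^*<\infty$ can be added to the list.
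\end{remark}

\subsection{Applications}
By \cite[Theorem 1.14]{IMOT}, Theorem \ref{thm:dom} applies to the divergence, linearized scalar curvature and linearized Einstein constraint operators. It also applies when $\cP^*$ is the Killing operator, the trace-free Hessian or, for $d\ge3$, the conformal Killing operator of a smooth metric. In the plane it takes a particularly simple form.

\begin{corollary}
Let $U\subseteq\R^2$ be a simply connected domain and let $\cP$ satisfy {\rm(FC)} on $\overline U$. There is a Bogovskii-type operator satisfying $(\mathrm R_{s,p})$ for all $s\in\R$ and $1<p<\infty$ if and only if $U$ is a quasidisk.
\end{corollary}
\begin{proof}
A simply connected uniform planar domain is a quasidisk \cite{MS}, and quasidisks are NTA \cite{JK}.
\end{proof}

\subsection{Related works}
\subsubsection{Complex ellipticity}
Condition (FC) goes back to the work of Aronszajn \cite{Aro} and Smith \cite{Smi} on coercive inequalities. So do the use of the Nullstellensatz and the use of complex exponentials as test functions. Diening and Gmeineder \cite{DG} proved Korn and Poincar\'e inequalities on John domains for homogeneous operators with constant coefficients. Section \ref{ss:aug} and Lemma \ref{lem:tr} adapt the method of \cite{IMOT}. An $L^2$ theory for rough coefficients on Lipschitz domains is announced in \cite[Theorem 1.15]{IMOT}; we consider only smooth coefficients.

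\subsubsection{The divergence operator}
Bogovskii's operator \cite{Bog} was studied on Lipschitz domains, for all orders of smoothness, by Costabel and McIntosh \cite{CM}. Acosta, Dur\'an and Muschietti \cite{ADM} solved $\dv u=f\in L^p$ on John domains by integrating along John curves, an idea that we use in Section \ref{sec:john}; see also \cite{DRS}. The converses in \cite{ADM,JKK} assume the separation property of Buckley and Koskela \cite{BK}. We borrow from Jiang, Kauranen and Koskela \cite{JKK} the reduction to a weighted Poincar\'e inequality, but we need no separation property.

\subsubsection{Extension operators and Hardy inequalities}
For $\cP=\dv$ and $s=-1$, Theorem \ref{thm:dom}(3) recovers Jones's theorem \cite{Jon} that uniform domains are Sobolev extension domains. Kernels with infinitely many prescribed moments were used to build extension operators for all orders by Rychkov \cite{Ryc} on Lipschitz domains and by Rogers \cite{Rog} on uniform domains. Lemma \ref{lem:mom} plays the same role here, and is proved in the manner of Borel's lemma. Hardy's inequality under exterior corkscrews is known \cite{Tri,EHV}. The proof of Proposition \ref{prop:nec3} is guided by the dichotomy between thick and thin boundaries found by Koskela and Zhong \cite{KZ}; see also \cite{IV}.

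\subsection{Structure of the paper}
Up to a smoothing operator, our solution operators are the sum of a pseudodifferential operator and a series of smooth kernels. The $j$-th kernel acts at scale $2^{-j}$ on the part of $f$ within distance about $2^{-j}$ of $\rd U$.
\begin{itemize}
\item Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:ker} proves bounds for such series.
\item Section \ref{sec:john} constructs an operator on John domains for $s\ge0$.
\item Section \ref{sec:unif} is the main step. To reach all $s<0$, the kernels must be smooth in $y$ across $\rd U$ and have almost vanishing moments of all orders in $x$. We achieve this by solving the equation inside fixed towers of Whitney balls, so that an infinite iteration does not enlarge supports.
\item Section \ref{sec:nec} derives the geometric conditions and completes the proof of Theorem \ref{thm:dom}.
\item Section \ref{sec:op} proves Theorem \ref{thm:op}, and Appendix \ref{app} discusses $(\mathrm R_{s,p})$ without $(\mathrm V_{s,p})$.
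\end{itemize}

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and conventions}
In Sections \ref{sec:pre}--\ref{sec:nec}, $\cP$ satisfies (FC) on $\overline U$, and we dilate so that $\diam U=1$; thus $\rho\le\frac12$. Put $\ell_j=2^{-j}$ for $j\ge0$, and $\ell^{\bm}=\operatorname{diag}(\ell^{m_1},\dots,\ell^{m_{s_0}})$. We write $O(\ell^\infty)$ for a quantity that is $O(\ell^n)$ for every $n$. We identify kernels with integral operators, so a function written to the right of an operator multiplies its kernel in the variable $y$. Set
\[
\|f\|_{X^{s,p}}=\|f\|_{W^{s,p}}+\|\rho^{-s}f\|_{L^p(U)}\quad(s>0),\qquad\|f\|_{X^{s,p}}=\|f\|_{W^{s,p}}\quad(s\le0).
\]

\subsection{The augmented system}\label{ss:aug}
The next lemma is contained in \cite[Theorem 7.2]{IMOT}; we include the short proof.

\begin{lemma}\label{lem:null}
There are $N\ge\max_Km_K$ and differential operators $L_\alpha,M_\alpha$ with smooth coefficients such that
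\begin{equation}\label{eq:null}
\rd^\alpha\varphi=L_\alpha\cP^*\varphi+M_\alpha\varphi\quad\text{near }\overline U,\qquad|\alpha|=N.
\end{equation}
Here $M_\alpha$ has order less than $N$, and $L_\alpha$ has order at most $N-m_K$ in the $K$-th component.
\end{lemma}
\begin{proof}
Let $\mathcal H_n$ be the space of homogeneous polynomials of degree $n$ in $\xi$. Define $\mathcal N_x:\bigoplus_K\mathcal H_{N-m_K}\to\mathcal H_N^{r_0}$ by $g\mapsto g(\xi)p^*(x,\xi)$. The maximal minors of $p^*(x,\cdot)$ have no common zero other than $0$. By the Nullstellensatz and Cramer's rule, $\mathcal N_x$ is onto for large $N$. Surjectivity persists when $N$ increases or $x$ is perturbed, so one $N$ works near $\overline U$. A smooth family of surjective linear maps has a smooth right inverse, which gives the principal symbols of the $L_\alpha$.
\end{proof}

After a cutoff away from $\overline U$, we take all coefficients of $\cP,L_\alpha,M_\alpha$ to lie in $C_c^\infty(\R^d)$. The transpose of \eqref{eq:null} is
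\begin{equation}\label{eq:nullT}
(-1)^N\rd^\alpha v=\cP L_\alpha^*v+M_\alpha^*v.
\end{equation}
Also, the jet $\Phi=(\rd^\alpha\varphi)_{|\alpha|<N}$ solves on $U$ the system
\begin{equation}\label{eq:aug}
\rd_i\Phi=\mathbf B_i\Phi+\mathbf C_i\cP^*\varphi.
\end{equation}
The block $(\mathbf B_i)_{\alpha\alpha'}$ vanishes if $|\alpha'|>|\alpha|+1$. Row $\alpha$ of $\mathbf C_i$ is $L_{\alpha+e_i}$ if $|\alpha|=N-1$, and is zero otherwise. Elements of $\ker\cP^*$ are smooth, by bootstrapping in \eqref{eq:null}. By \eqref{eq:aug} they are determined by their jet at any one point.

\subsection{Geometric preliminaries}
On a John domain we have \emph{interior corkscrews}: for $z\in\overline U$ and $0<r\le1$ there is $x\in B(z,r)$ with $\rho(x)\gtrsim r$. To find $x$, follow a John curve from a point close to $z$ for length $r/2$, or until it ends.

Given $0<\epsilon\le\frac14$, let $\cW$ be a Whitney family of closed balls $B=\overline B(x_B,r_B)$ with $r_B=\epsilon\rho(x_B)$. They have bounded overlap, and the open concentric balls $\frac12B$ cover $U$. Let $\chi_B$ be a subordinate partition of unity with $|\rd^\alpha\chi_B|\lesssim r_B^{-|\alpha|}$.

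For any ball $B$, let $\cJ_B$ be the classical Bogovskii operator and $\eta_B$ a bump of integral $1$ in the interior of $B$, both obtained by scaling from the unit ball. Then
\begin{equation}\label{eq:bog}
\dv\cJ_Bh=h-\eta_B\int h,
\end{equation}
and $\cJ_B:H_0^n(B)\to H_0^{n+1}(B)$ is bounded for every $n\ge0$ \cite{Bog,CM}. In particular, $\cJ_B$ acts continuously on smooth functions supported in $\overline B$.

By mollification we obtain cutoffs $0\le\theta_j\le1$ with $\theta_j=1$ on $\{\rho\le\ell_j\}$, $\theta_j=0$ on $\{\rho\ge\frac32\ell_j\}$, and $|\rd^\alpha\theta_j|\lesssim\ell_j^{-|\alpha|}$. This uses only that $\rho$ is $1$-Lipschitz. The function $\vartheta_j=\theta_j-\theta_{j+1}$ is nonnegative, is supported in $\{\frac12\ell_j\le\rho\le\frac32\ell_j\}$, and equals $1$ on $\{\frac34\ell_j\le\rho\le\ell_j\}$.

\subsection{Preliminaries on Sobolev spaces}
Fix $\phi\in C_c^\infty(\R^d)$ equal to $1$ on the unit ball. Put $\Delta_{\le j}=\phi(\ell_jD)$, $\Delta_{\le-1}=0$, $\Delta_j=\Delta_{\le j}-\Delta_{\le j-1}$ and $\Delta_{>j}=I-\Delta_{\le j}$. We use three standard facts \cite{Ste}:
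\begin{itemize}
\item $\|f\|_{W^{s,p}}\simeq\|(\ell_j^{-s}\Delta_jf)\|_{L^p(l^2)}$;
\item the Hardy--Littlewood maximal operator $\cM$ is bounded on $L^p(l^2)$;
\item operators with symbol in $S^{-m}_{1,0}$ map $W^{s,p}$ to $W^{s+m,p}$.
\end{itemize}

\begin{lemma}\label{lem:syn}
Let $0<\sigma<n$, where $n$ is an integer. If $|\rd^\alpha v_j|\le\ell_j^{\sigma-|\alpha|}H_j$ for $|\alpha|\le n$, then $\|\sum_jv_j\|_{W^{\sigma,p}}\lesssim\|(H_j)\|_{L^p(l^2)}$.
\end{lemma}
\begin{proof}
We have $|\Delta_iv_j|\lesssim\min\{1,2^{(j-i)n}\}\ell_j^\sigma\cM H_j$. Hence $\ell_i^{-\sigma}|\Delta_iv_j|\lesssim2^{-c|i-j|}\cM H_j$ for some $c>0$.
\end{proof}

\begin{lemma}[Hardy inequalities]\label{lem:hardy}
Let $\sigma>0$ and $u\in W^{\sigma,p}$.
\begin{enumerate}
\item If $|\alpha|<\sigma$, then $\|\rho^{|\alpha|-\sigma}\rd^\alpha u\|_{L^p(U)}\lesssim\|u\|_{X^{\sigma,p}}$.
\item If $U$ has exterior corkscrews and $u\in\tW^{\sigma,p}(U)$, then $\|u\|_{X^{\sigma,p}}\lesssim\|u\|_{W^{\sigma,p}}$.
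\end{enumerate}
\end{lemma}
\begin{proof}
Let $G=\cM(\sup_i\ell_i^{-\sigma}|\Delta_iu|)$. Then $\|G\|_{L^p}\lesssim\|u\|_{W^{\sigma,p}}$, and $|\rd^\beta\Delta_iu|\lesssim\ell_i^{\sigma-|\beta|}G(x)$ on $B(x,C\ell_i)$. For $x\in U$ take $\ell_j\simeq\rho(x)$, and let $\pi$ be the Taylor polynomial of $\Delta_{\le j}u$ at $x$ of degree $\lfloor\sigma\rfloor$. Summing over $i\le j$ and $i>j$ separately gives, for almost every $x$,
\[
\fint_{B(x,2\rho(x))}|u-\pi|+\ell_j^{|\alpha|}|\rd^\alpha(u-\pi)(x)|\lesssim\ell_j^\sigma G(x).
\]
If $E\subseteq B(x,2\rho(x))$ is a ball of radius $\simeq\ell_j$, then $\ell_j^{|\alpha|}|\rd^\alpha\pi(x)|\lesssim\fint_E|\pi|$. Therefore
\[
\rho(x)^{|\alpha|-\sigma}|\rd^\alpha u(x)|\lesssim G(x)+\rho(x)^{-\sigma}\fint_E|u|.
\]
For (1) take $E=B(x,\rho(x)/2)$, and bound the last term by $C\cM(\mathbf 1_U\rho^{-\sigma}u)(x)$. For (2) take $E$ disjoint from $U$.
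\end{proof}

\section{Singular integral kernels near the boundary}\label{sec:ker}
\subsection{Assumptions}
\begin{definition}
Let $g=(g_j(x,y))_{j\ge0}$ be a sequence of kernels on $\R^d\times\R^d$, possibly matrix-valued. With constants independent of $j$, we call $g$
\begin{itemize}
\item \emph{regular} if $|\rd_x^\alpha\rd_y^\beta g_j|\le C_{\alpha\beta n}\ell_j^{-d-|\alpha|-|\beta|}\langle(x-y)/\ell_j\rangle^{-n}$ for all $\alpha,\beta,n$, and \emph{$x$-regular} if this holds for $\beta=0$;
\item \emph{negligible} if $(\ell_j^{-n}g_j)$ is regular for every $n$;
\item \emph{nontangential} if $g_j(x,y)=0$ unless $\ell_j+|x-y|\le C\rho(x)$;
\item a \emph{boundary sequence} if $g_j(x,y)=0$ unless $\dist(y,\rd U)\le C\ell_j$.
\end{itemize}
A regular boundary sequence is \emph{oscillatory} if $\sup_y|\int g_j(x,y)x^\alpha\,dx|=O(\ell_j^\infty)$ for every $\alpha$.
\end{definition}

For an oscillatory sequence, all $y$-derivatives of the moments are $O(\ell_j^\infty)$ as well. This follows by interpolation, because derivatives of order $n$ are $O(\ell_j^{-n})$. Oscillation is preserved by $\ell_j\rd_x$. It is also preserved by multiplication by $a(x)\in C_c^\infty$, as one sees by expanding $a(x)x^\alpha$ to high order about $y$. Finally, if $g$ is a boundary sequence and $f\in C_c^\infty(U)$, then $g_jf=0$ for large $j$.

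\subsection{Operator bounds}
The following estimates are of the almost orthogonal type familiar from \cite{FJ}.

\begin{proposition}\label{prop:bd}
Let $U$ be a John domain, $m>0$, $f\in C_c^\infty(U)$ and $u=\sum_j\ell_j^mg_jf$.
\begin{enumerate}
\item If $s\ge0$ and $g$ is an $x$-regular boundary sequence, then $\|u\|_{W^{s+m,p}}\lesssim\|f\|_{X^{s,p}}$.
\item The same holds if $s<0$ and $g$ is an oscillatory regular boundary sequence.
\item Let $s>-m$ and let $g$ be nontangential. Suppose that $g$ is $x$-regular if $s\ge0$, and regular if $s<0$. Then $\|\rho^{-s-m}u\|_{L^p(U)}\lesssim\|f\|_{X^{s,p}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it Step 1: The case $s\ge0$.} Put $F=\rho^{-s}|f|$. In (1), consider $y\in U$ with $\rho(y)\le C\ell_j$. By interior corkscrews, a fixed proportion of $B(y,2\ell_j)$ lies in $\Sigma_j=\{c\ell_j\le\rho\le(C+2)\ell_j\}$, for a suitable $c>0$. Let $h_j(x')=\mathbf 1_{\Sigma_j}(x')\fint_{B(x',2\ell_j)}F$. By Fubini's theorem,
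\[
|\rd^\alpha g_jf(x)|\lesssim\ell_j^{s-|\alpha|-d}\int\langle(x-x')/\ell_j\rangle^{-d-1}h_j(x')\,dx'\lesssim\ell_j^{s-|\alpha|}\cM h_j(x).
\]
The sets $\Sigma_j$ have bounded overlap, so $(\sum_jh_j^2)^{1/2}\lesssim\cM F$. Lemma \ref{lem:syn} gives (1).

In (3), only $\ell_j\lesssim\rho(x)$ and $\rho(y)\lesssim\rho(x)$ contribute to $u(x)$. Hence $|u|\lesssim\rho^{s+m}\cM F$.

\smallskip\noindent{\it Step 2: The case $s<0$.} For $i\ge1$ we can write $\Delta_if=\ell_i^n\sum_{|\beta|=n}\rd^\beta(\psi_{i,\beta}*\Delta_if)$, where the $\psi_{i,\beta}$ are $L^1$-normalized dilates of Schwartz functions. Integration by parts in $y$ therefore gives $|\rd^\alpha g_j\Delta_if|\lesssim\ell_j^{-|\alpha|}\min\{1,2^{(j-i)n}\}\cM\Delta_if$. Taking $n\ge2|s|$ and summing in $i$, we get
\begin{equation}\label{eq:pt}
|\rd^\alpha g_jf|\lesssim\ell_j^{s-|\alpha|}H_j,\qquad H_j=\sum_i2^{-|s||i-j|}\cM(\ell_i^{-s}\Delta_if),\qquad\|(H_j)\|_{L^p(l^2)}\lesssim\|f\|_{W^{s,p}}.
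\end{equation}
Only the decay $\langle(x-y)/\ell_j\rangle^{-d-1}$ of the derivatives of $g_j$ was used. In (3) we obtain $|u|\lesssim\rho^{s+m}\sup_jH_j$, as required.

For (2), \eqref{eq:pt} gives $|\Delta_kg_jf|\lesssim2^{(j-k)n}\ell_j^s\cM H_j$ when $k\ge j$, for every $n$. When $k<j$, let $\psi_k$ be the convolution kernel of $\Delta_k$. Expand $\psi_k(x-x')$ to high order about $x'=y$ in $\int\psi_k(x-x')\rd_y^\beta g_j(x',y)\,dx'$. By oscillation,
\[
|\rd_y^\beta(\Delta_kg_j)(x,y)|\lesssim2^{(k-j)n}\ell_k^{-d-|\beta|}\langle(x-y)/\ell_k\rangle^{-d-1}\quad\text{for all }\beta,n.
\]
The proof of \eqref{eq:pt}, at scale $\ell_k$, now yields $|\Delta_kg_jf|\lesssim2^{(k-j)n}\ell_k^sH_k$. Altogether $\ell_k^{-s-m}|\Delta_ku|\lesssim H_k+\sum_{j\le k}2^{j-k}\cM H_j$, which proves (2).
\end{proof}

\section{From the John condition to integral formulas}\label{sec:john}
Let $U$ be a John domain. For $x\in U$, let $\sigma_x:[0,1]\to U$ wait at $x$ until time $\rho(x)$, then follow a John curve with speed $A$, and then stay at $x_0$. John curves have length at most $A/2$, so $\sigma_x(1)=x_0$. While $\sigma_x$ moves, $\rho(\sigma_x(t))\ge\max\{t-\rho(x),\rho(x)/(1+A)\}$. We may therefore fix $\epsilon>0$ such that
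\begin{equation}\label{eq:carrot}
\epsilon\,(t+\rho(x))\le\tfrac14\rho(\sigma_x(t))\qquad(x\in U,\ 0\le t\le1).
\end{equation}
We use this $\epsilon$ in the definition of $\cW$.

\subsection{Smooth averaging over Lipschitz curves}
\begin{lemma}\label{lem:tr}
Let $\gamma:[0,1]\to\R^d$ be $A$-Lipschitz with $\gamma(0)=0$. There are matrices $k(t,y,z)$ and $b(t,y,z)$, supported in $|z|\le\epsilon$, all of whose derivatives in $(y,z)\in\R^d\times\R^d$ are bounded uniformly in $t$ and $\gamma$, with the following property. For $0<\tau\le1$, the kernels
\[
\cT_{\gamma,\tau}(x,y)=\int_0^\tau t^{\bm}\,t^{-1-d}\,k\Big(t,y,\frac{x-y-\gamma(t)}t\Big)dt,\qquad\cB_{\gamma,\tau}(x,y)=\tau^{-d}\,b\Big(\tau,y,\frac{x-y-\gamma(\tau)}\tau\Big)
\]
satisfy $\cP\cT_{\gamma,\tau}(\cdot,y)=\delta_y-\cB_{\gamma,\tau}(\cdot,y)$, provided $y+\gamma(t)+tz\in U$ for $t\le\tau$ and $|z|\le\epsilon$. For $t<\tau$, $k(t,\cdot,\cdot)$ depends only on $\gamma|_{[0,\tau]}$.
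\end{lemma}
\begin{proof}
Put $\bx(t)=y+\gamma(t)+tz$. Let $Y=(Y_\alpha)_{|\alpha|<N}$ be the row of $r_0\times r_0$ blocks that solves $\dot Y=-Y\sum_i\dot\bx^i\mathbf B_i(\bx)$, with $Y_0(0)=I$ and $Y_\alpha(0)=0$ for $\alpha\ne0$. By Gronwall's inequality all its $(y,z)$-derivatives are bounded. The equation for $Y_\alpha$ involves only those $Y_{\alpha'}$ with $|\alpha'|\ge|\alpha|-1$. Induction on $n$ then shows that $\rd_{y,z}^\beta Y_\alpha=O(t^n)$ whenever $|\alpha|\ge n$. Integrating $\frac d{dt}(Y\Phi(\bx))$ and using \eqref{eq:aug}, we get
\[
\varphi(y)=\sum_{|\alpha|<N}Y_\alpha(\tau)\rd^\alpha\varphi(\bx(\tau))-\sum_{|\alpha|=N-1}\sum_i\int_0^\tau Y_\alpha\,\dot\bx^i\,(L_{\alpha+e_i}\cP^*\varphi)(\bx(t))\,dt.
\]
Average this identity in $z$ against a fixed bump of integral $1$ supported in $|z|\le\epsilon$. Since $(\rd^\beta h)(\bx(t))=t^{-|\beta|}\rd_z^\beta[h(\bx(t))]$, we can remove all derivatives from $\varphi$ and from $\cP^*\varphi$ by integrating by parts in $z$. The resulting coefficient of $\varphi(\bx(\tau))$ is $O(1)$. That of $(\cP^*\varphi)_K(\bx(t))$ is $O(t^{N-1-(N-m_K)})=O(t^{m_K-1})$. The same bounds hold for their $(y,z)$-derivatives. It remains to change variables from $z$ to $x=\bx(t)$.
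\end{proof}

We abbreviate $\cQ_j=\cT_{0,\ell_j}$, $\cB_j=\cB_{0,\ell_j}$ and $\cQ=\cQ_0$. With $\widehat k$ the Fourier transform in $z$, the right symbol of $\cQ_j$ is
\begin{equation}\label{eq:symb}
q_j(y,\xi)=\int_0^{\ell_j}t^{\bm}\,\widehat k(t,y,t\xi)\,\frac{dt}t.
\end{equation}
Since $\widehat k(t,y,\cdot)$ and its $y$-derivatives are bounded in the Schwartz class, the $K$-th row of $q_0$ lies in $S_{1,0}^{-m_K}$. Hence
\begin{equation}\label{eq:Q}
\|(\cQ f)^K\|_{W^{s+m_K,p}}\lesssim\|f\|_{W^{s,p}}\quad\text{for all }s\in\R,\ 1<p<\infty.
\end{equation}

\subsection{Solutions with compact support}
\begin{lemma}\label{lem:core}
Let $B\Subset U$ be an open ball. There is a linear map $\cS_B:C_c^\infty(B)\to C_c^\infty(U)$ with $\cP\cS_B=I-\Pi$. Its values are supported in a fixed compact subset of $U$, and $\|\cS_Bh\|_{H^n}\lesssim_n\|h\|_{H^n}$ for all $n\ge0$.
\end{lemma}
\begin{proof}
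Iterating \eqref{eq:bog} $N$ times gives $h=\sum_{|\alpha|=N}\rd^\alpha T_\alpha h+R_0h$. On the scale $H_0^n(B)$, the $T_\alpha$ gain $N$ derivatives and $R_0$ gains one. By \eqref{eq:nullT}, $T=(-1)^N\sum_\alpha L_\alpha^*T_\alpha$ satisfies $\cP T=I-R$, where $R$ gains one derivative.

As $R$ is compact on $L^2(B)$, the range of $I-R$ is closed and has a complement spanned by finitely many $v_a\in C_c^\infty(B)$. Thus
\begin{equation}\label{eq:ball}
h=\cP TGh+\sum_av_a\langle z_a,h\rangle,
\end{equation}
with $z_a\in L^2(B)$ and $G$ bounded on $L^2(B)$. Because $Gh=RGh+h-\sum_av_a\langle z_a,h\rangle$, the operator $G$ is bounded on every $H_0^n(B)$. In particular $TGh\in C_c^\infty(U)$ for $h\in C_c^\infty(B)$.

Let $\lambda$ be any linear functional on $C_c^\infty(U)$ that vanishes on $\cP C_c^\infty(U)$. By \eqref{eq:ball}, which is available on every ball, $\lambda$ is given by a function in $L^2_{\rm loc}(U)$. This function belongs to $\ker\cP^*$. By linear algebra, $\cP C_c^\infty(U)=\ker\Pi$. Choose $u_a\in C_c^\infty(U)$ with $\cP u_a=v_a-\Pi v_a$, and put $\cS_Bh=TGh+\sum_au_a\langle z_a,h\rangle$. Applying $I-\Pi$ to \eqref{eq:ball} shows that $\cP\cS_Bh=h-\Pi h$.
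\end{proof}

\begin{proposition}[Solution operator on John domains]\label{prop:john}
There is a Bogovskii-type operator $\cS_0$ with the properties in Theorem \ref{thm:dom}{\rm(2)} such that $\|(\cS_0f)^K\|_{X^{s+m_K,p}}\lesssim\|f\|_{X^{s,p}}$ for all $s\ge0$ and $1<p<\infty$.
\end{proposition}
\begin{proof}
For $B\in\cW$ let $\gamma_B=\sigma_{x_B}-x_B$, and set
\[
\cS'=\sum_{B\in\cW}\cT_{\gamma_B,1}\,\chi_B,\qquad\cB'=\sum_{B\in\cW}\cB_{\gamma_B,1}\,\chi_B.
\]
Let $y\in B$, $|z|\le\epsilon$ and $x=y+\gamma_B(t)+tz$. By \eqref{eq:carrot}, $|x-\sigma_{x_B}(t)|\le\frac14\rho(\sigma_{x_B}(t))$. Hence $x\in U$ and $t+|x-y|\lesssim\rho(x)$. It follows that $\cS'$ preserves $C_c^\infty(U)$ and that $\cP\cS'=I-\cB'$. Moreover $\cB'$ maps $L^1(U)$ boundedly into every $H^n$, with values supported in $\overline B(x_0,\rho(x_0)/4)$.

Split the $t$-integrals into the intervals $(\ell_{j+1},\ell_j]$. This writes $\cS'=\sum_j\ell_j^{\bm}g_j$, with $g$ nontangential and $x$-regular. In $\cS'-\cQ=\sum_B(\cT_{\gamma_B,1}-\cT_{0,1})\chi_B$, the integrands cancel for $t<\rho(x_B)$. So on $C_c^\infty(U)$ we also have $\cS'=\cQ+\sum_j\ell_j^{\bm}g_j'$, where $g'$ is an $x$-regular boundary sequence. The required bounds for $\cS'$ follow from \eqref{eq:Q} and Proposition \ref{prop:bd}(1),(3).

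Let $B_0=B(x_0,\rho(x_0)/2)$ and $\cS_0=\cS'+\cS_{B_0}\cB'$. The added term has a bounded kernel. It maps $L^1(U)$ boundedly into smooth functions supported in a fixed compact subset of $U$, so it satisfies the bounds and \eqref{eq:supp}. Finally $\cP\cS_0=I-\Pi\cB'$, and $\Pi\cB'=\Pi-\Pi\cP\cS'=\Pi$.
\end{proof}

\section{From uniformity to integral formulas for all orders}\label{sec:unif}
In this section $U$ is uniform. We keep the notation of Section \ref{sec:john}.

\subsection{Towers of Whitney balls}
For $z\in\rd U$ and $0<r\le1$, choose $B_{z,r}\in\cW$ containing an interior corkscrew point of $B(z,r)$. Its radius and its distance from $z$ are comparable to $r$. Let $\Lambda$ be a constant, large enough that all $B_{z,r}$ with $r\ge\ell$ satisfy the inequality in (1) below.

\begin{lemma}\label{lem:tower}
For $z\in\rd U$ and $0<\ell\le1$ there is a set $\cW(z,\ell)\subseteq\cW$ such that, uniformly in $z$ and $\ell$:
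\begin{enumerate}
\item it contains every $B\in\cW$ with $\ell+|x_B-z|\le\Lambda r_B$;
\item its elements satisfy $r_B\simeq\ell+|x_B-z|$, so boundedly many have radius in any given dyadic range;
\item each of its elements $B$ is joined to $B_{z,\ell}$ by a chain of distinct balls of $\cW(z,\ell)$ with radii $\lesssim r_B$, in which the halves of consecutive balls intersect.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $B$ as in (1), take a uniform curve $\gamma$ from the center of $B_{z,\ell}$ to $x_B$. Its length is $L\lesssim r_B$. For $t\le L/2$ we have $\rho(\gamma(t))\ge\max\{t/A,\rho(\gamma(0))-t\}\gtrsim\ell+t$. For $t\ge L/2$ we have in the same way $\rho(\gamma(t))\gtrsim\rho(x_B)\gtrsim\ell+L$. Also $\rho(\gamma(t))\le|\gamma(t)-z|\lesssim\ell+t$. Let $\cW(z,\ell)$ consist of all $B'\in\cW$ such that $\frac12B'$ meets one of these curves. If $\gamma(t)\in\frac12B'$, then $r_{B'}\simeq\ell+t$, which gives (2). The balls whose halves meet $\gamma([0,t])$ contain a chain as in (3).
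\end{proof}

Let $\mathcal Z_j$ be a maximal $\ell_j$-separated subset of $\rd U$, and let $C_0$ be a large constant. A \emph{tower family} is a family of kernels $g=g_{j,z}$, indexed by $j\ge0$ and $z\in\mathcal Z_j$, with decompositions as follows, where $\ell=\ell_j$:
\begin{equation}\label{eq:tower}
g=\sum_{B\in\cW(z,\ell)}g_B,\qquad\supp g_B\subseteq B\times\overline B(z,C_0\ell),\qquad|\rd_x^\alpha\rd_y^\beta g_B|\le C_{\alpha\beta n}\ell^{-d-|\alpha|-|\beta|}\Big(\frac\ell{r_B}\Big)^n.
\end{equation}
The estimate is required for all $\alpha,\beta,n$, uniformly in $j$ and $z$. The family is \emph{oscillatory} if its moments in $x$ are $O(\ell^\infty)$, and \emph{negligible} if \eqref{eq:tower} holds with an extra factor $O(\ell^\infty)$. Tower families, and oscillatory ones, are preserved by $\ell\rd_x$ and by multiplication by functions $a(x)\in C_c^\infty$.

By Lemma \ref{lem:tower}(2), summing a tower family over $z\in\mathcal Z_j$ gives a regular nontangential boundary sequence. Conversely, such a sequence is the sum of a tower family if $C_0$ and $\Lambda$ are large enough. To see this, multiply it by $\chi_B(x)$ and by a partition of unity in $y$, at scale $\ell_j$, subordinate to the balls $B(z,C_0\ell_j)$. Both operations preserve oscillation and negligibility.

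\subsection{Solving the equation in a tower}
\begin{lemma}[Prescribed moments]\label{lem:mom}
Let $\mu_\alpha=\mu_{\alpha,j,z}(y)$ be supported in $\overline B(z,C_0\ell)$, with $|\rd^\beta\mu_\alpha|\le C_{\alpha\beta}\ell^{|\alpha|-|\beta|}$ for all $\alpha,\beta$. There is a tower family $g$ such that, for each $\alpha$,
\[
\int g(x,y)(x-z)^\alpha\,dx=\mu_\alpha(y)\quad\text{for all }j\ge j_0(\alpha).
\]
\end{lemma}
\begin{proof}
We choose numbers $T_n\ge1$ inductively, independent of $j$ and $z$, with $T_n\ge2T_{n-1}$. Put $h_n=0$ if $T_n\ell>1$, and otherwise
\[
h_n=\sum_{|\alpha|=n}\frac{(-1)^n}{\alpha!}\,\nu_\alpha(y)\,\rd^\alpha\eta_{B_{z,T_n\ell}}(x),\qquad\nu_\alpha=\mu_\alpha-\sum_{i<n}\int h_i\,(x-z)^\alpha\,dx.
\]
In the second case, the moments of $h_n$ about $z$ vanish below order $n$, and those of order $n$ are the $\nu_\alpha$. We have $|\rd^\beta\nu_\alpha|\lesssim\ell^{n-|\beta|}$, with constants that involve $T_0,\dots,T_{n-1}$ but not $T_n$. Hence
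\[
|\rd_x^\alpha\rd_y^\beta h_n|\le C'_{n\alpha\beta}\,\ell^{-d-|\alpha|-|\beta|}\,T_n^{-n},
\]
with $C'_{n\alpha\beta}$ independent of $T_n$. Choose $T_n\ge C'_{n\alpha\beta}$ for all $|\alpha|+|\beta|\le n$. The ball carrying $h_n$ has radius $\simeq T_n\ell$. So each estimate in \eqref{eq:tower} holds with a common constant for all but finitely many $n$, and with some constant for each of the others. Thus $g=\sum_nh_n$ is a tower family. Its moments of order $n$ are the prescribed ones as soon as $T_n\ell\le1$.
\end{proof}

\begin{lemma}[The divergence equation]\label{lem:div}
Every oscillatory scalar tower family can be written as $g=\ell\dv_xv+e$, where $v$ is an oscillatory tower family and $e$ is a negligible one.
\end{lemma}
\begin{proof}
{\it Step 1: Moving the mass to the base.} Let $B_*=B_{z,\ell}$. If the halves of $B',B''\in\cW$ intersect, then $B'\cap B''$ supports a bump $\eta'$ of integral $1$ at scale $r_{B'}$, and
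\[
\eta_{B'}-\eta_{B''}=\dv(\cJ_{B''}\eta'-\cJ_{B'}\eta').
\]
Summing along the chain of Lemma \ref{lem:tower}(3) gives $\eta_B-\eta_{B_*}=\dv V_B$. Here $V_B$ has one piece on each ball $B'$ of the chain, with derivatives of order $n$ of size $O(\ell^{1-d-n})$, and $r_{B'}\lesssim r_B$. Define
\[
\ell v'=\sum_{B\in\cW(z,\ell)}\Big(\cJ_Bg_B+V_B\int g_B\,dx\Big),\qquad e=\eta_{B_*}\int g\,dx.
\]
By \eqref{eq:bog}, $g=\ell\dv v'+e$. The family $e$ is negligible, since $g$ is oscillatory. The rapid decay in \eqref{eq:tower} absorbs all powers of $r_B/\ell$, and $\sum_{r_B\gtrsim r_{B'}}(\ell/r_B)^n\lesssim(\ell/r_{B'})^n$ for $n\ge1$ by Lemma \ref{lem:tower}(2). So $v'$ is a tower family. Moreover,
\begin{equation}\label{eq:exact}
\int v'\cdot\nabla\pi\,dx=O(\ell^\infty)\quad\text{for every polynomial }\pi.
\end{equation}

\noindent{\it Step 2: Removing the remaining moments.} Let $\mathrm h$ be the radial Poincar\'e homotopy centered at $z$. Thus $\omega=\mathrm{dh}\omega+\mathrm{hd}\omega$ for polynomial $1$-forms $\omega$, and $\mathrm h$ raises by one the degree of coefficients that are homogeneous in $x-z$. For $\beta=(x-z)^\alpha\mathrm dx^i\wedge\mathrm dx^k$, the function $\ell^{-1}\int v'\cdot\mathrm h\beta\,dx$ therefore satisfies the hypothesis on $\mu_\alpha$ in Lemma \ref{lem:mom}. We obtain a bivector-valued tower family $\Theta$ such that, for each polynomial $2$-form $\beta$,
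\[
\ell\int\Theta\cdot\beta\,dx=\int v'\cdot\mathrm h\beta\,dx\quad\text{for large }j.
\]
Let $v=v'-\ell\,\mathrm d^*\Theta$, where $\mathrm d^*$ is the transpose of $\mathrm d$. Then $\dv v=\dv v'$. For each polynomial $1$-form $\omega$ and large $j$,
\[
\int v\cdot\omega\,dx=\int v'\cdot(\omega-\mathrm{hd}\omega)\,dx=\int v'\cdot\mathrm{dh}\omega\,dx.
\]
This is $O(\ell^\infty)$ by \eqref{eq:exact}.
\end{proof}

\begin{proposition}[The equation $\cP u=g$]\label{prop:solve}
Let $g$ be a $\C^{r_0}$-valued boundary sequence that is regular, nontangential and oscillatory. There are a $\C^{s_0}$-valued sequence $u$ of the same kind, and a negligible nontangential boundary sequence $e$, such that $g_j=\cP(\ell_j^{\bm}u_j)+e_j$.
\end{proposition}
\begin{proof}
It suffices to prove the same statement for tower families. Apply Lemma \ref{lem:div} $N$ times to each component. This writes $g$ as $\ell^N\sum_{|\alpha|=N}\rd^\alpha v_\alpha$ plus a negligible family $e'$, with $v_\alpha$ oscillatory. By \eqref{eq:nullT}, $g=\cP(\ell^{\bm}u^{(0)})+\ell g^{(1)}$, where
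\[
\ell^{\bm}u^{(0)}=(-\ell)^N\sum_\alpha L_\alpha^*v_\alpha,\qquad\ell g^{(1)}=(-\ell)^N\sum_\alpha M_\alpha^*v_\alpha+e'.
\]
In view of the orders of $L_\alpha$ and $M_\alpha$, both $u^{(0)}$ and $g^{(1)}$ are oscillatory families on the \emph{same} towers. We may therefore iterate, and obtain $g^{(n)}=\cP(\ell^{\bm}u^{(n)})+\ell g^{(n+1)}$ with $g^{(0)}=g$.

We sum the resulting series asymptotically. Let $\|g\|_n$ be the largest of the best constants in \eqref{eq:tower} and in the bounds $|\int gx^\alpha dx|\le C\ell^{n'}$, among those estimates whose parameters are all at most $n$. Choose $1\le j_1<j_2<\cdots$ with
\[
\ell_{j_n}\big(\|u^{(n)}\|_n+\|g^{(n)}\|_n\big)\le1.
\]
Let $n(j)$ be the number of $n\ge1$ with $j_n\le j$, and at level $j$ set
\[
u=\sum_{n<n(j)}\ell^nu^{(n)},\qquad e=\ell^{n(j)}g^{(n(j))}.
\]
Then $g=\cP(\ell^{\bm}u)+e$. For $n\ge1$, the $n$-th term of $u$ occurs only when $j>j_n$, so its norm $\|\cdot\|_n$ is at most $2^{1-n}$. Hence $u$ is an oscillatory tower family. At a level $j\ge j_1$, the constants of $e$ up to order $n(j)$ are at most $\ell^{n(j)-1}$. Since $n(j)\to\infty$, the family $e$ is negligible.
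\end{proof}

\subsection{Construction of the solution operator}
\begin{proposition}[Solution operator on uniform domains]\label{prop:unif}
There is a Bogovskii-type operator $\cS$ with the properties in Theorem \ref{thm:dom}{\rm(2)} such that $\|(\cS f)^K\|_{X^{s+m_K,p}}\lesssim\|f\|_{X^{s,p}}$ for all $s\in\R$ and $1<p<\infty$.
\end{proposition}
\begin{proof}
{\it Step 1: A parametrix.} Let $\kappa_j$ be a cutoff at scale $\ell_j$ that equals $1$ within distance $\ell_j$ of $U$ and is supported within distance $2\ell_j$ of $U$. Consider the two sequences of kernels
\[
\kappa_j(y)\theta_j(y)\,\delta_y\,I_{r_0}\qquad\text{and}\qquad\ell_j^{-\bm}\cQ_j\vartheta_j.
\]
Both vanish unless $\dist(y,\rd U)\le2\ell_j$. Their moments against $(x-y)^\alpha$ have $y$-derivatives of order $n$ of size $O(\ell_j^{|\alpha|-n})$. Localize in $y$ and apply Lemma \ref{lem:mom}. We obtain regular nontangential boundary sequences $E$ and $F$, respectively, whose moments of any fixed order agree with those of these kernels for large $j$. Set
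\[
g_j=\big[\cB_j\vartheta_j+\cP(\ell_j^{\bm}F_j)-E_j+E_{j+1}\big]\kappa_{j+2}.
\]
On the support of $\cB_j\vartheta_j$ or $\cQ_j\vartheta_j$ we have $\rho(y)\ge\ell_j/2$ and $|x-y|\le\ell_j/4$. So $g$ is a regular nontangential boundary sequence, and Lemma \ref{lem:tr} gives
\[
g_j=\big[(\theta_j\delta_y-E_j)-(\theta_{j+1}\delta_y-E_{j+1})-\cP(\cQ_j\vartheta_j-\ell_j^{\bm}F_j)\big]\kappa_{j+2}.
\]
Integrate this against a vector-valued polynomial $\pi(x)$. Since $\kappa_j=\kappa_{j+1}=1$ on $\supp\kappa_{j+2}$, the first two terms give zero for large $j$. The third gives $O(\ell_j^\infty)$, by Taylor expansion of $\cP^*\pi$ about $y$. Thus $g$ is oscillatory.

Apply Proposition \ref{prop:solve} to its columns to write $g_j=\cP(\ell_j^{\bm}u_j)+e_j$. Define
\[
\cT_j=\cQ_j\vartheta_j+\ell_j^{\bm}(u_j-F_j),\qquad\cT=\sum_j\cT_j,\qquad\mathcal R=E_0+\sum_je_j.
\]
When applied to $f\in C_c^\infty(U)$, these sums are finite and belong to $C_c^\infty(U)$. We have $\cP\cT_jf=(\vartheta_j-E_j+E_{j+1}-e_j)f$. Since $\theta_0\equiv1$, summation gives $\cP\cT f=f-\mathcal Rf$.

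\smallskip\noindent{\it Step 2: Sobolev bounds.} Telescoping the sequence $\Delta_{>j-1}\cQ\theta_jf$ gives
\[
\cQ f=\sum_j\big(\Delta_{>j}\cQ\vartheta_j+\Delta_j\cQ\theta_j\big)f.
\]
Hence $\cT=\cQ+\sum_j\ell_j^{\bm}G_j$ on $C_c^\infty(U)$, where
\[
\ell_j^{\bm}G_j=\big[(\cQ_j-\Delta_{>j}\cQ)\vartheta_j-\Delta_j\cQ\theta_j+\ell_j^{\bm}(u_j-F_j)\big]\kappa_j.
\]
This is a boundary sequence. The right symbol of $\cQ_j-\Delta_{>j}\cQ$ is
\[
\phi(\ell_j\xi)\,q_j(y,\xi)-(1-\phi(\ell_j\xi))\int_{\ell_j}^1t^{\bm}\,\widehat k(t,y,t\xi)\,\frac{dt}t.
\]
By \eqref{eq:symb} and the rapid decay of $\widehat k$, it equals $\ell_j^{\bm}$ times a function of $\ell_j\xi$ that is bounded in the Schwartz class, together with its $y$-derivatives. The same holds for the symbol of $\Delta_j\cQ$. So $G$ is regular.

For $j\ge1$ the symbols of $\Delta_{>j}\cQ$ and $\Delta_j\cQ$ vanish near $\xi=0$, so all moments of their kernels vanish. Each moment of $\cQ_j\vartheta_j-\ell_j^{\bm}F_j$ vanishes for large $j$, and $u$ is oscillatory. So $G$ is oscillatory. By \eqref{eq:Q} and Proposition \ref{prop:bd}(1),(2), we have $\|(\cT f)^K\|_{W^{s+m_K,p}}\lesssim\|f\|_{X^{s,p}}$ for every $s$.

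\smallskip\noindent{\it Step 3: Weighted bounds.} We regroup
\[
\sum_j\cQ_j\vartheta_j=\sum_i(\cQ_i-\cQ_{i+1})(1-\theta_{i+1}).
\]
The sequence $\ell_i^{-\bm}(\cQ_i-\cQ_{i+1})(1-\theta_{i+1})$ is regular and nontangential, and so is $u-F$. Proposition \ref{prop:bd}(3) and Step 2 give $\|(\cT f)^K\|_{X^{s+m_K,p}}\lesssim\|f\|_{X^{s,p}}$.

\smallskip\noindent{\it Step 4: Removing the error.} The sequence $e$ is negligible, and $E$ and $e$ are nontangential. Therefore $\|\mathcal Rf\|_{X^{n,p}}\lesssim\|f\|_{W^{s,p}}$ for all $n\ge0$ and $s\in\R$. By Proposition \ref{prop:john}, the operator $\cS=\cT+\cS_0\mathcal R$ satisfies the stated bounds. Moreover $\cP\cS=I-\Pi\mathcal R$, and $\Pi\mathcal R=\Pi-\Pi\cP\cT=\Pi$.

The kernel of $\cS_0\mathcal R$ is smooth on $U\times U$. It satisfies \eqref{eq:supp}, because $|x-x'|\le C\rho(x)$ and $|x'-y|\le C\rho(x')$ imply $|x-y|\le C(C+2)\rho(x)$.
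\end{proof}

\section{From solution operators to geometry}\label{sec:nec}
Now let $U$ be any domain and $\cS$ a Bogovskii-type operator. Write the first component of $\cP u$ as $\dv\cP'u+\cP''u$, where $\cP'$ and $\cP''$ have order at most $m_K-1$ in $u^K$. For scalar $f\in C_c^\infty(U)$, let $u=\cS(fe_1)$ and $V=(\cP'u,\cP''u)$. Then
\begin{equation}\label{eq:red}
f=\dv\cP'u+\cP''u+(\Pi(fe_1))^1,
\end{equation}
and $(\mathrm R_{s,p})$ implies $V\in\tW^{s+1,p}(U)$ with $\|V\|_{W^{s+1,p}}\lesssim\|f\|_{W^{s,p}}$.

Assume $(\mathrm R_{0,q})$ for some $q>d$. Fix $\rho_0>0$ so small that all $w_{\bA}$ vanish on $\{\rho\le\rho_0\}$. For Lipschitz $\varphi$ with compact support in $U\cap\{\rho\le\rho_0\}$,
\begin{equation}\label{eq:test}
\Big|\int f\varphi\Big|\le\int|V|\,(|\nabla\varphi|+|\varphi|),\qquad\|V/\rho\|_{L^q(U)}\lesssim\|f\|_{L^q}.
\end{equation}
The second bound holds on any domain. Indeed, $V$ is continuous and vanishes outside $U$, so Morrey's inequality gives $|V|\lesssim\rho\,\cM(|\nabla V|^a)^{1/a}$ for $d<a<q$.

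We use the quasihyperbolic distance $d_U(x,y)=\inf_\gamma\int_\gamma ds/\rho$. A curve from $y$ of quasihyperbolic length at most $n$ has $\rho\simeq_n\rho(y)$ along it and has length $\lesssim_n\rho(y)$. Thus $d_U$-bounded sets are relatively compact in $U$. Conversely, compact subsets of $U$ are $d_U$-bounded. Also $\rho|\nabla d_U(\cdot,y)|\le1$, and $d_U(\cdot,y)<1$ on $B(y,\rho(y)/2)$.

\subsection{The John condition}
\begin{proposition}\label{prop:nec1}
If $(\mathrm R_{0,q})$ holds for some $q>d$, then $U$ is a John domain.
\end{proposition}
\begin{proof}
By \eqref{eq:test}, $\|\varphi\|_{L^{q'}}\lesssim\|\rho\nabla\varphi\|_{L^{q'}}+\|\rho\varphi\|_{L^{q'}}$. After decreasing $\rho_0$, we absorb the last term.

Let $2\rho(y)\le\rho_0$ and $D_n=\{d_U(\cdot,y)<n\}$. Suppose that $\rho<2\rho(y)$ on $D_{n_0}$. For $1\le n<n_0$, the test function $\min\{1,(n+1-d_U(\cdot,y))_+\}$ gives $|D_n|\le C|D_{n+1}\setminus D_n|$. Hence $|D_{n_0}|\gtrsim(1+C^{-1})^{n_0}\rho(y)^d$. On the other hand, $D_{n_0}\subseteq B(y,2n_0\rho(y))$. This is impossible for a large $n_0$ independent of $y$.

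So $y$ is joined, by a curve of quasihyperbolic length less than $n_0$, to a point where $\rho\ge2\rho(y)$. Repeat this until reaching the compact set $\{\rho\ge\rho_0/2\}$. Then go to a fixed point $x_0$ along a curve of bounded quasihyperbolic length. Each arc has length $\lesssim\rho$ at any of its points, and $\rho$ at least doubles from one starting point to the next. The concatenation is a John curve.
\end{proof}

\subsection{Uniformity}
\begin{proposition}\label{prop:nec2}
Suppose that one operator $\cS$ satisfies $(\mathrm R_{0,q})$ and $(\mathrm R_{s,p})$, where $q>d$ and $-1\le s<-d/p'$. Then $U$ is uniform.
\end{proposition}
\begin{proof}
{\it Step 1: Nearby points at the same depth.} We claim that, for each $\lambda\ge1$,
\begin{equation}\label{eq:harn}
r/\lambda\le\rho(y_1),\rho(y_2)\le\lambda r,\quad|y_1-y_2|\le\lambda r\quad\Longrightarrow\quad d_U(y_1,y_2)\le C(\lambda).
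\end{equation}
Let $n=d_U(y_1,y_2)>0$ and $\tau=-s-d/p'\in(0,1)$. Take $f=\eta(\cdot-y_1)-\eta(\cdot-y_2)$, where $\eta\ge0$ is a standard bump of integral $1$ in $B(0,r/(2\lambda))$. Then $\|f\|_{L^q}\lesssim r^{-d/q'}$. Since $W^{-s,p'}\subseteq C^\tau$, we also have $\|f\|_{W^{s,p}}\lesssim r^\tau$. Sobolev embedding gives $\|V\|_{L^a}\lesssim r^\tau$, where $d/a=d/p-s-1=d-1+\tau$.

Let $R=\Gamma r$ with $\Gamma\ge2\lambda$, and suppose that $(\lambda+2\Gamma)r\le\min\{\rho_0,1\}$. Let $\chi$ be a cutoff equal to $1$ on $B(y_1,R)$ and supported in $B(y_1,2R)$. The function $\varphi=\chi\,(1-d_U(\cdot,y_1)/n)_+$ is admissible in \eqref{eq:test}, and $\int f\varphi\ge1-2/n$. By H\"older's inequality,
\[
1-\frac2n\le\frac1n\int_{U\cap B(y_1,2R)}\frac{|V|}\rho+\frac CR\int_{B(y_1,2R)}|V|\le C\,\frac{\Gamma^{d/q'}}n+C\,\Gamma^{-\tau},
\]
with $C$ independent of $\Gamma$. Fixing $\Gamma$ large bounds $n$. For the remaining values of $r$, both points lie in a fixed compact subset of $U$. This proves \eqref{eq:harn}.

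\smallskip\noindent{\it Step 2: Uniform curves.} Let $x_1,x_2\in U$ and $r=|x_1-x_2|$. If some $\rho(x_i)\ge2r$, use the segment. Otherwise follow the John curve from $x_i$, which exists by Proposition \ref{prop:nec1}, for length $r$ or until it ends. The endpoints $y_i$ satisfy the hypothesis of \eqref{eq:harn} with a fixed $\lambda$. They are therefore joined by a curve of length $\lesssim r$ on which $\rho\simeq r$. The three arcs form a uniform curve.
\end{proof}

\subsection{Exterior corkscrews}
\begin{proposition}\label{prop:nec3}
Let $U$ be a John domain and $1<p<\infty$. If $(\mathrm R_{s,p})$ and $(\mathrm V_{s,p})$ hold for all $0<s\le d/p$, then $U$ has exterior corkscrews.
\end{proposition}
\begin{proof}
Near $\rd U$ we have $f=\cP\cS f$. Lemma \ref{lem:hardy}(1), applied to $(\cS f)^K$, therefore gives
\begin{equation}\label{eq:H}
\|\rho^{-s}f\|_{L^p}\le C_s\|f\|_{W^{s,p}}\qquad(f\in C_c^\infty(U),\ 0<s\le d/p).
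\end{equation}

\noindent{\it Step 1: Blow-up.} Suppose that the conclusion fails. Then there are $z_k\in\rd U$ and $r_k\le1/k$ such that $B(z_k,kr_k)\setminus U$ contains no ball of radius $r_k/k$. Along a subsequence, $\rho_k(x)=\rho(z_k+r_kx)/r_k$ converges locally uniformly to a $1$-Lipschitz function $\rho_\infty$ with $\rho_\infty(0)=0$. For $s>0$ and $r\le1$ we have $\|f(\cdot/r)\|_{W^{s,p}}\lesssim r^{d/p-s}\|f\|_{W^{s,p}}$. So \eqref{eq:H} holds with $\rho_\infty$ in place of $\rho$, for $f\in C_c^\infty(\{\rho_\infty>0\})$. By a cutoff, it holds for Schwartz functions supported in $\{\rho_\infty>0\}$.

Let $\rho_\infty(x)\le2\ell_j$. For large $k$, the point $x$ is within $3\ell_j$ of the boundary of the rescaled domain; when $\rho_k(x)=0$, this follows from the choice of $z_k$ and $r_k$. Interior corkscrews and the intermediate value theorem give a point within $C\ell_j$ of $x$ at which $\rho_k=\frac78\ell_j$. In the limit, the same is true of $\rho_\infty$. Put
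\[
\Sigma_j=\{\tfrac34\ell_j\le\rho_\infty\le\ell_j\},\qquad\chi(x)=e^{-\langle x\rangle},\qquad\nu_j=\int_{\Sigma_j}\chi^p.
\]
We have shown that $\Sigma_j\cap B(x,(C+1)\ell_j)$ contains a ball of radius $\ell_j/8$. Hence
\begin{equation}\label{eq:layer}
\chi\mathbf 1_{\{\rho_\infty\le2\ell_j\}}\lesssim\cM(\chi\mathbf 1_{\Sigma_j}),\qquad\nu_j\gtrsim\ell_j^d.
\end{equation}
The $\Sigma_j$ are disjoint, so $\sum_{i\ge j}\nu_i\lesssim\nu_j$. It follows that $\nu_j$ decays geometrically. Therefore
\[
s:=\sup\Big\{\sigma:\sum_j\ell_j^{-\sigma p}\nu_j<\infty\Big\}\in(0,d/p].
\]

\noindent{\it Step 2: Failure at the critical exponent.} Define $\theta_j$ and $\vartheta_j$ using $\rho_\infty$. Let $(a_j)_{j\ge0}$ be nonnegative and finitely supported, let $a_{-1}=0$, and take
\[
f=\chi\sum_ja_j\vartheta_j=\sum_j(a_j-a_{j-1})\chi\theta_j.
\]
Then $f\ge a_j\chi$ on $\Sigma_j$. We bound $\|f\|_{W^{s,p}}$ by Lemma \ref{lem:syn}, \eqref{eq:layer} and the maximal inequality on $L^p(l^2)$. With $\omega_j=\ell_j^{-sp}\nu_j$, the Hardy inequality for $\rho_\infty$ becomes
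\[
\sum_ja_j^p\,\omega_j\le C\sum_j|a_j-a_{j-1}|^p\,\omega_j.
\]
Since $\omega_{j+1}\lesssim\omega_j$, truncation extends this to all nonnegative sequences for which the left-hand side is finite.

Take $a_j=2^{\tau(n-|j-n|)}$ with $\tau>0$. The left-hand side is finite by the definition of $s$. Also $a_0=1$, and $|a_j-a_{j-1}|\le(2^\tau-1)a_j$ for $j\ge1$. For small $\tau$ we absorb the terms with $j\ge1$, and find that $\sum_{j\le n}2^{\tau jp}\omega_j$ is bounded independently of $n$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Conditions (a), (b) and (c) are necessary by Propositions \ref{prop:nec1}, \ref{prop:nec2} and \ref{prop:nec3}. For (b), take $s\in\mathcal I\cap[-1,0)$ and $p$ close to $1$. For (c), take $p$ so large that $d/p\in\mathcal I$.

Conversely, assume (a)--(c). Use the operator of Proposition \ref{prop:unif} if $\mathcal I$ contains a negative number, and that of Proposition \ref{prop:john} otherwise. By (c) and Lemma \ref{lem:hardy}(2), $\|f\|_{X^{s,p}}\lesssim\|f\|_{W^{s,p}}$ for all $s\in\mathcal I$. This proves (1) and (2).

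For $\varphi\in\mathcal D'(U)$ and $f\in C_c^\infty(U)$, we have $\cS f\in C_c^\infty(U)$ and
\[
\Big\langle\varphi-\sum_{\bA}Z^{\bA}\langle\varphi,w_{\bA}\rangle,f\Big\rangle=\langle\cP^*\varphi,\cS f\rangle.
\]
The inequality in (3) follows by duality. Finally, $\Pi=I-\cP\cS$ is bounded on $\tW^{s,p}(U)$, so $Z^{\bA}\in W^{-s,p'}(U)$.
\end{proof}

\section{(RC) implies (FC)}\label{sec:op}
\begin{proof}[Proof of Theorem \ref{thm:op}]
The implication $(1)\Rightarrow(2)$ is \cite[Theorem 1.11(1)]{IMOT}. The implication $(2)\Rightarrow(3)$ holds with $\delta=0$, and $(1)\Rightarrow(4)$ follows from Theorem \ref{thm:dom}.

Suppose that (FC) fails at a point, which we take to be $0$. Then $p^*(0,\zeta)v=0$ for some nonzero $\zeta\in\C^d$ and $v\in\C^{r_0}$. The rows of $p^*$ are homogeneous, so $\zeta$ may be multiplied by any nonzero complex number. For $\lambda\ge1$ put $\varphi_\lambda=e^{\lambda\zeta\cdot x}v$. Then
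\begin{equation}\label{eq:exp}
(\cP^*\varphi_\lambda)_K=\sum_{i=0}^{m_K}\lambda^ia_{K,i}(x)\,e^{\lambda\zeta\cdot x},\qquad a_{K,m_K}(0)=0,
\end{equation}
with smooth $a_{K,i}$. We show that (3) and (4) both fail.

\smallskip\noindent{\it Failure of {\rm(3)}.} One of the $d$ curves from $0$ has $\zeta\cdot\dot\bx(0)\ne0$. Normalize $\zeta$ so that $\zeta\cdot\dot\bx(0)=-2$. Let $\chi$ be a cutoff with $\chi(0)=1$ and small support. Since $\bx$ is injective, $\bx(t)\in\supp\chi$ only for small $t$, and then $\operatorname{Re}\zeta\cdot\bx(t)\le-t$. By \eqref{eq:exp} and the Leibniz rule,
\[
|\rd^\alpha(\cP^*(\chi\varphi_\lambda))_K(\bx(t))|\lesssim\lambda^{m_K+|\alpha|}(t+\lambda^{-1})e^{-\lambda t}.
\]
Inserting this in \eqref{eq:loss} gives $|v|\lesssim\lambda^{\delta-1}$, which is false for large $\lambda$ when $\delta<1$.

\smallskip\noindent{\it Failure of {\rm(4)}.} Arrange that $\operatorname{Re}\zeta\ne0$. Let $\Gamma$ be an open orthant whose diagonal points along $-\operatorname{Re}\zeta$, so that $\operatorname{Re}\zeta\cdot x\le-c|x|$ on $\Gamma$. Let $U\subseteq\Gamma$ be a small cube at its corner. Suppose that the range in (4) has finite codimension. Then it is closed and has a finite-dimensional complement $E\subseteq C_c^\infty(U)$.

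Fix $n>|s|+\max_Km_K+d$. If $h$ is a Schwartz function whose moments vanish up to order $n$, then
\begin{equation}\label{eq:scale}
\|h(\lambda\,\cdot)\|_{W^{\sigma,q}}\lesssim\lambda^{\sigma-d/q}\qquad(|\sigma|\le n-d,\ 1<q<\infty,\ \lambda\ge1).
\end{equation}
Since $\varphi_1$ is not a polynomial, there is $f\in C_c^\infty(\Gamma;\C^{r_0})$ with these vanishing moments and $\langle\varphi_1,f\rangle=1$. For large $\lambda$, the function $f_\lambda=\lambda^df(\lambda\,\cdot)$ is supported in $U$. By \eqref{eq:scale} and the open mapping theorem, $f_\lambda=\cP u_\lambda+w_\lambda$, where $u_\lambda^K\in\tW^{s+m_K,p}(U)$ and $w_\lambda\in E$ have norms $O(\lambda^{s+d/p'})$.

Write $a_{K,m_K}=\sum_ix^ib_{K,i}$ near $0$. By \eqref{eq:exp}, $(\cP^*\varphi_\lambda)_K$ is on $U$ a finite sum of terms $\lambda^ka(x)h(\lambda x)$. Here $k\le m_K-1$, $a\in C_c^\infty$, and $h$ is $e^{\zeta\cdot x}$ or $x^ie^{\zeta\cdot x}$. Each such $h$ agrees on $\Gamma$ with a Schwartz function. Its moments up to order $n$ can be removed by a test function supported outside $\overline\Gamma$. So \eqref{eq:scale} gives $\|(\cP^*\varphi_\lambda)_K\|_{W^{-s-m_K,p'}(U)}\lesssim\lambda^{-1-s-d/p'}$. Moreover, $\varphi_\lambda$ is exponentially small on the supports of the elements of $E$. Hence
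\[
1=\langle\varphi_\lambda,f_\lambda\rangle=\langle\cP^*\varphi_\lambda,u_\lambda\rangle+\langle\varphi_\lambda,w_\lambda\rangle=O(\lambda^{-1}),
\]
a contradiction.
\end{proof}

\appendix
\section{Optimal regularization without optimal vanishing}\label{app}
One might expect uniformity to suffice for all $s$ once $(\mathrm V_{s,p})$ is dropped. This is false, even for the divergence.

\begin{example}
Let $F=\{0\}\cup\{2^{-k}e_i:k\ge0,\ 1\le i\le d\}$ and $U=B(0,2)\setminus F$. This domain is uniform: uniform curves of the punctured ball can be rerouted inside the disjoint balls $B(a,|a|/10)$, $a\in F\setminus\{0\}$.

Choose $f\in C_c^\infty(B(0,2))$ with $\int f=0$ and $f=1$ near $0$. The countable compact set $F$ has zero $W^{1,d}$-capacity, so $f\in\tW^{1,d}(U)$. Suppose that $\dv u=f$ with $u\in\tW^{2,d}(U)$. Then $u$ is continuous and vanishes on $F$. The functions $u_k(x)=2^ku(2^{-k}x)$ vanish at $0,e_1,\dots,e_d$, and no nonzero affine function does so. By Poincar\'e's inequality,
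\[
\|u_k\|_{W^{2,d}(B(0,2))}\lesssim\|\nabla^2u_k\|_{L^d(B(0,2))}=\|\nabla^2u\|_{L^d(B(0,2^{1-k}))}\to0.
\]
But $\dv u_k=1$ on $B(0,2)$ for large $k$. Thus no Bogovskii-type operator for $\dv$ on $U$ satisfies $(\mathrm R_{1,d})$.
\end{example}

The case left open in Remark \ref{rem:V} reduces to the divergence.

\begin{proposition}
Let $U$ be a domain. Suppose that some operator satisfying {\rm(FC)} on $\overline U$ has a Bogovskii-type operator with $(\mathrm R_{s,p})$ for all $s\in\R$ and $1<p<\infty$. Then so does every $\cP$ satisfying {\rm(FC)} on $\overline U$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:nec1}, $U$ is a John domain. Identity \eqref{eq:red} for the given operator reads $f=\dv T_0f+R_0f$, where $T_0$ and $R_0$ gain one derivative on all the spaces $\tW^{s,p}(U)$. Iterate it and use \eqref{eq:nullT}, as in Lemma \ref{lem:core}. We obtain $\cP T=I-R$, where the $K$-th component of $T$ gains $m_K$ derivatives and $R$ gains one.

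By Rellich's theorem, $I-R$ is Fredholm of index zero on every $\tW^{s,p}(U)$. Choose a finite rank operator $F$, with kernel in $C_c^\infty(U)\otimes C_c^\infty(U)$, such that $I-R-F$ is invertible on $L^2(U)$. If $h$ lies in one of the spaces and $(I-R-F)h\in C_c^\infty(U)$, then $h$ lies in all of them, by bootstrapping. So $I-R-F$ is invertible on each space, and the inverses agree on $C_c^\infty(U)$. Call this inverse $G$.

With $\cS_0$ from Proposition \ref{prop:john}, the operator $\cS=TG-\cS_0FG$ satisfies $(\mathrm R_{s,p})$ for all $s$ and $p$, and $\cP\cS=I+\Pi FG$. By Theorem \ref{thm:dom}(3) with $\mathcal I=\{0\}$ we have $Z^{\bA}\in L^2(U)$, so $\Pi\cP\cS=0$ by density. Hence $\Pi FG=-\Pi$, and $\cP\cS=I-\Pi$.
\end{proof}

\end{document}
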